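\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathcal{F}(E)}
\newcommand{\cB}{\mathcal{B}}
\begin{document}

\title{A Szeg\H{o} Theorem for the Poisson Kernel\\ of a Hardy Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note is about the spectral information carried by the Poisson kernel of a Hardy algebra. Let $E$ be a $W^*$-correspondence over $M$ and let $\sigma$ be a normal representation of $M$. Extending work of Popescu \cite{P99}, Muhly and Solel \cite{MS09} attach a Poisson kernel $K(\eta)$ to each point $\eta$ of the closed unit ball of the dual correspondence $E^\sigma$. On the open ball, $K(\eta)$ reproduces the values of the elements of $H^\infty(E)$, and $K(\eta)K(\eta)^*$ is the projection onto the model space of $\eta$. Their paper culminates in the theorem that this operator computes the curvature. If $M$ is a semifinite factor, $E$ has left dimension $d$, and $Q_n$ projects onto the tensors of degree at most $n$, then
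\begin{equation}\label{MSformula}
\kappa(\eta)=\lim_{n\to\infty}\frac{\tr\big(Q_nK(\eta)K(\eta)^*Q_n\big)}{1+d+\cdots+d^n}.
\end{equation}
For row contractions this formula is due to Popescu \cite{P01}. He and Kribs \cite{K01} introduced the invariant, following Arveson \cite{A00}, and it was extended to semifinite factors in \cite{MS03}.

Formula (\ref{MSformula}) concerns only the first moment of the spectral distribution of the finite sections. We find the whole limiting distribution. When $d>1$, we give a necessary and sufficient condition for it to exist, we compute it, and we determine all the measures that arise. The limit is described by
\begin{equation}\label{intro}
\lim_{n\to\infty}\frac{\tr f\big(Q_nK(\eta)K(\eta)^*Q_n\big)}{1+d+\cdots+d^n}
=e(\eta)f(1)+(d-1)\tr f\big([B]-B\big).
\end{equation}
Here $f$ is continuous and vanishes near $0$, $e(\eta)$ is a free analogue of the Samuel multiplicity, $B$ is the limit of the Gram operators of the powers of $\eta^*$, and $[B]$ is its support projection. The curvature is finite only when $I-\eta^*\eta$ has finite trace. In contrast, (\ref{intro}) holds whenever $I-\eta^*\eta$ lies in the Macaev ideal, which contains every Schatten class, and no weaker bound on its singular values will do.

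The closest limit theorem that we know is that of Jury and Memana \cite{JM26}, who show that the finite sections of a bounded self-adjoint multi-Toeplitz operator have a limiting eigenvalue distribution. It does not apply here, because $K(\eta)K(\eta)^*$ need not be multi-Toeplitz and its sections need not have finite trace. The limit for $d>1$ comes from an operator on a half-line of degrees. The same effect is familiar for balls in a tree, from the work of Aizenman and Warzel \cite{AW06}.

Section 2 fixes the notation. In Section 3 we construct boundary values of $K(\eta)K(\eta)^*$ for every $\eta$ in the closed ball. Section 4 contains the limit theorem (Theorem \ref{main}) and the sharp condition on the defect (Theorem \ref{macaev}). It also treats $d\le1$, where we assume that the curvature is finite and do not claim that this is optimal. In Section 5 we return to the curvature and express it as $e(\eta)$ plus an explicit boundary term. There we also answer a question of Kribs. In Section 6 we show that for $d>1$ every Radon measure on $(0,1]$ is a limit distribution, and we characterize those that come from pure points (Theorem \ref{inverse}).

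\section{Preliminaries}

Throughout, $M$ is a semifinite factor with a fixed trace, and $E$ is a $W^*$-correspondence over $M$ with unital left action and Fock space $\F$. A \emph{module} is a Hilbert space $L$ with a unital normal representation of $M$, and $\End(L)$ is the commutant of that representation. Each $\End(L)$ has a natural faithful normal semifinite trace $\tr$, and we put $\dim L=\tr I_L$. For a bounded module map $x:L\to L'$ and a positive $y\in\End(L)$,
\begin{equation}\label{traces}
\tr(x^*x)=\tr(xx^*),\qquad \tr(I_E\otimes y)=d\tr(y),
\end{equation}
where $d$ is the left dimension of $E$; see \cite{MS03} and \cite[Section 6]{MS09}. We assume that $0<d<\infty$, and we write $d_n=1+d+\cdots+d^n$ and $I_n=I_{E^{\otimes n}}$.

If $\sigma$ makes $H$ a module, a point of $\overline{\mathbb D(E^\sigma)}$ is a contractive module map $\eta:H\to E\otimes H$. We call it simply a \emph{point}. Its defect operators are $\Delta_*=(I-\eta^*\eta)^{1/2}$ and $\Delta=(I-\eta\eta^*)^{1/2}$. Its powers $\eta^{(n)}:H\to E^{\otimes n}\otimes H$ are determined by $\eta^{(0)}=I_H$, $\eta^{(1)}=\eta$ and
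\[
\eta^{(j+k)}=(I_j\otimes\eta^{(k)})\eta^{(j)}.
\]
The Poisson kernel $K=K(\eta):H\to\F\otimes H$ is the column with entries $(I_n\otimes\Delta_*)\eta^{(n)}$, $n\ge0$. Let $P_n$ be the projection onto $E^{\otimes n}\otimes H$, so that $Q_n=P_0+\cdots+P_n$. A telescoping sum gives
\[
D_n:=K^*Q_nK=I_H-\eta^{(n+1)*}\eta^{(n+1)}.
\]
Thus $K$ is a contraction. The point is \emph{pure} if $K$ is an isometry. Its curvature is $\kappa(\eta)=\lim\tr(D_n)/d_n$. Since $\tr\Delta_*^2\le\tr D_n\le d_n\tr\Delta_*^2$, the curvature is finite exactly when $\tr\Delta_*^2<\infty$.

The \emph{distribution} of a positive operator $x$ is the measure $\lambda_x(S)=\tr 1_S(x)$ on $(0,\infty)$. The support projection of $x$ is $[x]$, and $\rank y=\tr[y^*y]$ for any $y$. By polar decomposition, $\lambda_{y^*y}=\lambda_{yy^*}$. In particular, $D_n$ and $Q_nKK^*Q_n$ have the same distribution. Functions in $C_c(0,1]$ are extended by $f(0)=0$.

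\begin{definition}
Put $\mu_n=\lambda_{D_n}/d_n$. A Radon measure $\mu_\eta$ on $(0,1]$ is the \emph{curvature measure} of $\eta$ if $\int f\,d\mu_n\to\int f\,d\mu_\eta$ for all nonnegative $f\in C_c(0,1]$. We call $\eta$ \emph{tame} if $\sup_n\mu_n((\varepsilon,1])<\infty$ for every $\varepsilon>0$. The \emph{multiplicity} of $\eta$ is
\[
e(\eta)=\lim_{n\to\infty}\frac{\dim\ker\eta^{(n+1)}}{d_n}=\lim_{n\to\infty}\mu_n(\{1\}),
\]
when the limit exists.
\end{definition}

We use the singular value function
\[
s_t(x)=\inf\{\varepsilon\ge0:\lambda_{|x|}((\varepsilon,\infty))\le t\},\qquad t>0,
\]
of an element of a semifinite von Neumann algebra. The following facts are in \cite[Sections 2 and 3]{FK86}. The function is nonincreasing, and
\[
s_{t+u}(x+y)\le s_t(x)+s_u(y),\qquad s_t(axb)\le\|a\|\|b\|s_t(x),
\]
while $s_t(x^*x)=s_t(xx^*)=s_t(x)^2$. We call $x$ \emph{compact} if $s_t(x)\to0$ as $t\to\infty$. If $x$ is positive and compact, $f\ge0$ and $f(0)=0$, then
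\begin{equation}\label{rearr}
\tr f(x)=\int_0^\infty f(s_t(x))\,dt.
\end{equation}
We say that $x_n\to x$ \emph{in measure} if $s_t(x_n-x)\to0$ for each $t>0$. This implies that $s_t(x_n)\to s_t(x)$ for almost every $t$.

\begin{lemma}\label{soft}
Let $(x_n)$ be a bounded sequence that converges strongly to $x$.
\begin{enumerate}
\item[(1)] If $c$ is compact, then $x_nc\to xc$ in measure.
\item[(2)] If the $x_n$ are self-adjoint and $f\ge0$ is continuous, then
$\tr(a^*f(x)a)\le\liminf\tr(a^*f(x_n)a)$ for every $a$.
\item[(3)] If the $x_n$ are self-adjoint and Cauchy in measure, then $x_n\to x$ in measure.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c$ has finite rank, then $\tr|(x_n-x)c|^2\to0$. Every compact $c$ is a norm limit of such operators, and (1) follows. Part (2) holds because $f(x_n)\to f(x)$ strongly and the trace is lower semicontinuous. By (2),
\[
\lambda_{|x_n-x|}((\varepsilon,\infty))\le\liminf_m\lambda_{|x_n-x_m|}((\varepsilon,\infty)),
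\]
which gives (3).
\end{proof}

\section{Boundary Values of the Poisson Kernel}

Fix a point $\eta$ and let $\cB=\End(\F\otimes H)$, with unit $I$. We regard maps between summands of $\F\otimes H$ as elements of $\cB$. Thus $K$, $\eta^{(n)}$, $\Delta_*$, $\Delta$ and $D_n$ belong to $\cB$. Relative to the decomposition $\F\otimes H=H\oplus(E\otimes\F\otimes H)$, put $\Phi(x)=0\oplus(I_E\otimes x)$. This is the endomorphism $\Phi_V$ of \cite{MS09}. It satisfies $\Phi(P_n)=P_{n+1}$ and $\tr\circ\Phi=d\tr$. We first make it invertible, by a standard device (compare \cite{AK92}).

\begin{lemma}
There is a von Neumann algebra $\widetilde\cB$, with unit $1$, that contains $\cB$ as an ultraweakly closed $*$-subalgebra and has the following properties. The trace extends to a faithful normal semifinite trace on $\widetilde\cB$. The map $\Phi$ extends to an automorphism $\alpha$ with $\tr\circ\alpha=d\tr$. The projections $P_j=\alpha^j(P_0)$, $j\in\mathbb Z$, sum to $1$.
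\end{lemma}

\begin{proof}
Form the algebraic inductive limit of $\cB\xrightarrow{\Phi}\cB\xrightarrow{\Phi}\cdots$. There $\Phi$ extends to an automorphism $\alpha$, and the limit is the increasing union of the algebras $\cB_n=\alpha^{-n}(\cB)$. The traces $\alpha^{-n}(x)\mapsto d^{-n}\tr x$ are compatible, and the elements with $\tr(x^*x)<\infty$ form a Hilbert algebra. Let $\widetilde\cB$ be its left von Neumann algebra with the natural trace \cite[Part I, Chapters 5 and 6]{D81}.

Each $\cB_n$ acts faithfully and normally by left multiplication on the closure of $\bigcup_{m\ge n}L^2(\cB_m)$, and this embeds it in $\widetilde\cB$. The traces agree on positive elements of finite trace, hence on all positive elements by normality. On the Hilbert algebra, $\alpha$ multiplies the inner product by $d$, so it extends as required. Finally, the units $\sum_{j\ge-n}P_j$ of the algebras $\cB_n$ increase to $1$.
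\end{proof}

We write $P_{\le m}=\sum_{j\le m}P_j$ and $P_{\ge m}=\sum_{j\ge m}P_j$, where $j$ runs over $\mathbb Z$. We also put
\[
Y=KK^*,\qquad Z=I-Y,\qquad Y_n=\alpha^{-n}(Y),\qquad B_n=\alpha^{-n}(\eta^{(n)}\eta^{(n)*}).
\]
The next lemma is the identity $I=KK^*+\Theta\Theta^*$ that relates the Poisson kernel to the characteristic operator. It is proved for $\|\eta\|<1$ in \cite[Section 4]{MS09}, and for row contractions in \cite[Theorem 3.2]{P06}. We need it on the closed ball.

\begin{lemma}\label{model}
Let $C=P_0+\Phi(K)$ and $\theta=C(\Delta-\eta^*)$. Then $Z=\sum_{j\ge0}\Phi^j(\theta\theta^*)$. In particular, $\Phi(Z)\le Z$. Moreover,
\begin{equation}\label{curvop}
Y-\Phi(Y)=C(\Delta_*^2+\Delta_*\eta^*+\eta\Delta_*-\Delta^2)C^*.
\end{equation}
\end{lemma}

\begin{proof}
The definition of $K$ gives $K=C(\Delta_*+\eta)$. Also $\Phi(Y)=CP_1C^*$, and (\ref{curvop}) follows. Since $\eta\Delta_*=\Delta\eta$,
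\[
(\Delta_*+\eta)(\Delta_*+\eta)^*+(\Delta-\eta^*)(\Delta-\eta^*)^*=P_0+P_1.
\]
Hence $Y+\theta\theta^*=CC^*=P_0+\Phi(Y)$, that is, $Z-\Phi(Z)=\theta\theta^*$. Now iterate, noting that $\Phi^n(Z)\to0$ strongly.
\end{proof}

\begin{proposition}\label{boundary}
The operators $B_n$ decrease to a positive contraction $B\le P_0$. The operators $Y_n$ converge strongly to a positive contraction $Y_\infty$ that is fixed by $\alpha$, and
\begin{equation}\label{monotone}
\alpha^{-n}(Z)=P_{\ge-n}-Y_n\ \uparrow\ 1-Y_\infty.
\end{equation}
For $i\ge j\ge-n$,
\begin{equation}\label{blocks}
P_iY_nP_j=\alpha^j(P_{i-j}KB_{n+j}\Delta_*).
\end{equation}
If $\eta$ is pure, then $Y_\infty$ is a projection.
\end{proposition}

\begin{proof}
We have $\eta^{(n+1)}=\Phi(\eta^{(n)})\eta$ and $\eta\eta^*\le P_1$, so $B_{n+1}\le B_n$. By Lemma \ref{model}, the sequence $\alpha^{-n}(Z)$ increases. This gives (\ref{monotone}), and the limit is plainly fixed by $\alpha$. For $i\ge j\ge0$ we have $P_iK=\Phi^j(P_{i-j}K)\eta^{(j)}$. Therefore
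\[
P_iYP_j=\Phi^j(P_{i-j}K)\,\eta^{(j)}\eta^{(j)*}\,\Phi^j(\Delta_*)=\alpha^j(P_{i-j}KB_j\Delta_*).
\]
Replace $i,j$ by $i+n,j+n$ and apply $\alpha^{-n}$ to obtain (\ref{blocks}). If $\eta$ is pure, each $Y_n$ is a projection, and so is their strong limit.
\end{proof}

\begin{remark}
If $M=E=\mathbb C$ and $\eta^*=T$, then $B=\lim T^{*n}T^n$ is the usual asymptotic limit of a contraction. If $E=\mathbb C^d$ with $d\ge2$ and $\eta^*=(T_1,\dots,T_d)$, then $B$ is the limit of the Gram matrices $(T_v^*T_w)_{|v|=|w|=n}$ in $R\,\overline\otimes\,B(H)$, where $R$ is the hyperfinite $\mathrm{II}_1$ factor. The last assertion of the proposition is a free counterpart of a theorem of Greene, Richter and Sundberg \cite{GRS02}.
\end{remark}

\section{The Limit Theorem}

We come to our principal result. Put $X=P_{\le0}Y_\infty P_{\le0}$, and let $\delta_1$ be the unit mass at $1$.

\begin{theorem}\label{main}
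Let $d>1$. A point $\eta$ has a curvature measure if and only if it is tame. In that case $e(\eta)$ exists, and
\begin{equation}\label{formula}
\mu_\eta=\Big(1-\frac1d\Big)\lambda_X=e(\eta)\,\delta_1+(d-1)\,\lambda_{[B]-B}.
\end{equation}
Furthermore, $d^{-n}\tr f(P_nKK^*P_n)\to\tr f(\Delta_*B\Delta_*)$ for every $f\in C_c(0,1]$.
\end{theorem}

\begin{proof}
If the curvature measure exists, then $\limsup_n\mu_n((\varepsilon,1])<\infty$. Since $D_n$ increases with $n$, so does $\lambda_{D_n}((\varepsilon,1])$. Thus every term is finite, and $\eta$ is tame.

Suppose that $\eta$ is tame. Let $X_n=P_{\le0}Y_nP_{\le0}=\alpha^{-n}(Q_nYQ_n)$. Then $X_n\to X$ strongly, $\mu_n=(d^n/d_n)\lambda_{X_n}$, and $d^n/d_n\to1-1/d$. By tameness,
\begin{equation}\label{h}
h(t):=\sup_n s_t(X_n)=\sup_n s_{d^nt}(D_n)
\end{equation}
tends to $0$ as $t\to\infty$. In particular $\Delta_*=X_0^{1/2}$ is compact.

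\emph{Existence of the limit.} The tail of $X_n$ is a rescaled copy of an earlier term of the sequence: for $n\ge m$,
\[
P_{\le-m}Y_nP_{\le-m}=\alpha^{-m}(X_{n-m}).
\]
Hence $s_t(Y_n^{1/2}P_{\le-m})^2\le h(d^mt)$. Put $F_m=P_{\le0}-P_{\le-m}$. Since
\[
X_n-F_mY_nF_m=P_{\le0}Y_nP_{\le-m}+P_{\le-m}Y_nF_m,
\]
we have $s_{2t}(X_n-F_mY_nF_m)\le2h(d^mt)^{1/2}$ for all $n\ge m$. For fixed $m$, the operator $F_mY_nF_m$ is a finite sum of the blocks (\ref{blocks}) and their adjoints, so it converges in measure by Lemma \ref{soft}(1). Thus $(X_n)$ is Cauchy in measure, and $X_n\to X$ in measure by Lemma \ref{soft}(3).

It follows that $s_t(X_n)\to s_t(X)\le h(t)$ almost everywhere, so $X$ is compact. For $f\in C_c(0,1]$, the functions $t\mapsto f(s_t(X_n))$ are uniformly bounded and vanish outside a fixed bounded interval. By (\ref{rearr}), $\tr f(X_n)\to\tr f(X)$. This proves the first equality in (\ref{formula}).

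\emph{The mass at $1$.} Testing against functions that decrease to $1_{\{1\}}$ gives
\begin{equation}\label{upper}
\limsup_n\mu_n(\{1\})\le\mu_\eta(\{1\}).
\end{equation}
Let $q=1_{\{1\}}(X)$. Then $q\le P_{\le0}$ and $q(1-Y_\infty)q=0$, so (\ref{monotone}) gives $Y_nq=P_{\ge-n}q$. Consequently
\[
X_nP_{\ge-n}q=P_{\le0}Y_nq=P_{\ge-n}q.
\]
Thus $1_{\{1\}}(X_n)\ge P_{\ge-n}qP_{\ge-n}$. The trace of the right side is $\tr(qP_{\ge-n}q)$, which increases to $\tr q$. Together with (\ref{upper}), this shows that $e(\eta)$ exists and equals $\mu_\eta(\{1\})$.

\emph{The open interval.} Put $A=B-B^2$ and
\[
A_n=B_n-B_n^2=\alpha^{-n}(\eta^{(n)}D_{n-1}\eta^{(n)*}).
\]
For $0\le m<n$ we have $D_{n-1}=\sum_{k=1}^mK^*P_{n-k}K+D_{n-m-1}$. Also $\eta^{(n)}K^*P_{n-k}=\alpha^{n-k}(\eta^{(k)}B_{n-k}\Delta_*)$. Hence
\[
A_n=\sum_{k=1}^m\alpha^{-k}\big(\eta^{(k)}B_{n-k}\Delta_*^2B_{n-k}\eta^{(k)*}\big)+R_{n,m},
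\]
where $s_t(R_{n,m})\le s_{d^nt}(D_{n-m-1})\le h(d^{m+1}t)$. As before, Lemma \ref{soft} shows that $A_n\to A$ in measure. The case $m=0$ gives $s_t(A_n)\le h(dt)$, so $A$ is compact.

Let $0\le f\in C_c(0,1)$, and write $f(1-x)=g(x)(x-x^2)$ with $g\in C[0,1]$. By Lemma \ref{soft}(1),
\[
f(1-B_n)=g(B_n)(A_n-A)+g(B_n)A\longrightarrow f(1-B)
\]
in measure. These operators are uniformly bounded. For some $\varepsilon>0$ their supports lie under the projections $1_{(\varepsilon,\infty)}(A_n)$, whose traces are bounded. By (\ref{rearr}),
\[
\tr f(1-B_n)\to\tr f(1-B)=\tr f([B]-B).
\]
On the other hand, $\eta^{(n)}\eta^{(n)*}$ and $\eta^{(n)*}\eta^{(n)}$ have the same distribution, so $\tr f(1-B_n)=d^{-n}\tr f(D_{n-1})$. Since $d^n/d_{n-1}\to d-1$ and $\lambda_{[B]-B}$ is carried by $(0,1)$, formula (\ref{formula}) is proved.

Finally, $\alpha^{-n}(P_nYP_n)=\Delta_*B_n\Delta_*$ by (\ref{blocks}). These operators are dominated by $\Delta_*^2$ and converge in measure to $\Delta_*B\Delta_*$. The last assertion follows from (\ref{rearr}).
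\end{proof}

Next we determine how small the defect must be in order to force tameness. The condition in part (1) below defines the Macaev ideal.

\begin{theorem}\label{macaev}
Let $d>1$.
\begin{enumerate}
\item[(1)] If $\int_1^\infty s_t(I-\eta^*\eta)\,dt/t<\infty$, then $\eta$ is tame.
\item[(2)] If $\tr\big((I-\eta^*\eta)^p\big)<\infty$, where $0<p<\infty$, then $\eta$ is tame, and $\int f\,d\mu_n$ converges to the finite limit $\int f\,d\mu_\eta$ for all $f\in C[0,1]$ with $f(x)=O(x^p)$.
\item[(3)] Let $\rho:(0,\infty)\to[0,1]$ be nonincreasing, with $\int_1^\infty\rho(t)\,dt/t=\infty$. There is a pure point with $s_t(I-\eta^*\eta)\le\rho(t)$ for all large $t$ such that $\mu_n((\varepsilon,1])\to\infty$ for every $\varepsilon\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) and (2), let $\rho(t)=s_t(\Delta_*^2)$. In the sum
\[
\alpha^{-n}(D_n)=\sum_{k=0}^n\alpha^{-n}(K^*P_{n-k}K),
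\]
the $k$th term has singular value function at most $\rho(d^kt)$. Put $c=1-d^{-1/2}$. The numbers $cd^{-k/2}t$, $k\ge0$, sum to $t$, so the function $h$ of (\ref{h}) satisfies
\[
h(t)\le h_0(t):=\sum_{k\ge0}\rho(cd^{k/2}t).
\]
Under the hypothesis of (1), this series converges by the integral test. Its $m$th tail is $h_0(d^{m/2}t)$, so $h_0$ tends to $0$ at infinity. Hence $\eta$ is tame. If $\rho\in L^p$, then $\rho(t)=O(t^{-1/p})$, so (1) applies. The terms of the series then decay geometrically in $L^p$, so $h_0\in L^p$. Now (2) follows from (\ref{rearr}) by dominated convergence.

For (3), choose a module $G$ with $0<\gamma=\dim G<\infty$, and let $H=\F\otimes G$. Let $\eta$ vanish on $G$, and for $k\ge1$ let it be $w_k$ times the identity on $E^{\otimes k}\otimes G=E\otimes(E^{\otimes(k-1)}\otimes G)$. For any weights $w_k\in[0,1]$ this is a pure point. Take $1-w_k^2=\rho(\gamma d_k)$. For $\gamma d_{k-1}\le t<\gamma d_k$ we have $s_t(\Delta_*^2)=\rho(\gamma d_k)\le\rho(t)$, and the integral test gives $\sum(1-w_k^2)=\infty$.

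Fix $m\ge1$. On $E^{\otimes(n+m)}\otimes G$, the operator $D_n$ is the scalar $1-w_m^2\cdots w_{n+m}^2$, which tends to $1$. Hence $\liminf_n\mu_n((\varepsilon,1])\ge\gamma d^m(1-1/d)$, and $m$ is arbitrary.
\end{proof}

The limit looks different when $d\le1$. For $d=1$ it has the form familiar from Szeg\H{o}'s classical theorem. The comparison of two projections in the proof comes from the theory of their relative index \cite{ASS94}.

\begin{theorem}\label{small}
Let $d\le1$ and $\kappa(\eta)<\infty$. Then $\eta$ has the curvature measure
\[
\mu_\eta(S)=\begin{cases}(1-d)\tr 1_S(K^*K),&d<1,\\ \tr\big(P_01_S(Y_\infty)P_0\big),&d=1,\end{cases}
\]
and $\int f\,d\mu_n\to\int f\,d\mu_\eta$ for all $f\in C[0,1]$ with $f(x)=O(x)$. Moreover, $e(\eta)=\mu_\eta(\{1\})$. If $\eta$ is pure, then $\mu_\eta=e(\eta)\delta_1$.
\end{theorem}

\begin{proof}
Let $\mu$ be the displayed measure. We show that $\int x\,d\mu_n\to\int x\,d\mu<\infty$, and that $\liminf\int f\,d\mu_n\ge\int f\,d\mu$ for continuous $f\ge0$ with $f(0)=0$. Convergence for real $f$ with $|f(x)|\le cx$ then follows by considering $cx\pm f(x)$.

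If $d<1$, both claims follow from Lemma \ref{soft}(2), since $D_n\uparrow K^*K$ and the traces $\tr D_n$ are bounded. If $d=1$, then $\alpha$ preserves the trace, so
\[
\tr f(Q_nYQ_n)=\sum_{j=0}^n\tr\big(P_0f(P_{\le n-j}Y_jP_{\le n-j})P_0\big).
\]
The operator inside $f$ tends strongly to $Y_\infty$ as $\min(j,n-j)\to\infty$, and Lemma \ref{soft}(2) gives the inequality. For $f(x)=x$, the $j$th term is $\tr(\Delta_*B_j\Delta_*)$, which is finite and decreases to $\tr(P_0Y_\infty P_0)$.

We turn to the mass at $1$. Inequality (\ref{upper}) holds as before. Put $z=[Z]$, $p=I-z=1_{\{1\}}(Y)$ and $m_j=\tr(P_jpP_j)<\infty$. By Lemma \ref{model}, $\Phi(z)\le z$. Fix $n$, and write $Q=Q_n$ and $z'=z-\Phi^{n+1}(z)$. Then $Qz'=Qz$ and $1_{\{1\}}(QYQ)=Q\wedge p$. Since $Qz'Q$ and $z'Qz'$ have the same distribution,
\begin{align*}
\sum_{j\le n}m_j=\tr(Q-Qz'Q)&=\tr(Q\wedge p)+\int(1-x)\,d\lambda_{Qz'Q}(x)\\
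&\le\tr(Q\wedge p)+\tr(z'-z'Qz').
\end{align*}
The last trace is
\[
\sum_{j>n}\tr(P_jz'P_j)=\sum_{j\ge0}(d^{n+1}m_j-m_{j+n+1}),
\]
and each term of this series is nonnegative. If $d<1$, then $\sum m_j=\tr p<\infty$, and we obtain $\tr(Q\wedge p)\ge(1-d^{n+1})\tr p=d_n\mu(\{1\})$.

If $d=1$, then $m_j$ decreases to a limit $m_\infty$, the series telescopes, and $\tr(Q\wedge p)\ge(n+1)m_\infty$. By (\ref{monotone}), $q=1_{\{1\}}(Y_\infty)$ is orthogonal to $\alpha^{-j}(z)$. Hence $P_0qP_0\le\alpha^{-j}(P_jpP_j)$, and $m_\infty\ge\mu(\{1\})$.

In both cases $\mu_n(\{1\})\ge\mu(\{1\})$, so $e(\eta)=\mu(\{1\})$. If $\eta$ is pure, then $K^*K$ and $Y_\infty$ are projections, and $\mu$ is concentrated at $1$.
\end{proof}

\section{Curvature}

Taking moments recovers (\ref{MSformula}) and evaluates the limit.

\begin{theorem}\label{curvature}
\begin{enumerate}
\item[(1)] If $\kappa(\eta)<\infty$, then $\kappa(\eta)=\int x\,d\mu_\eta(x)$. If also $d\ge1$, then $\kappa(\eta)=\tr(\Delta_*B\Delta_*)$.
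\item[(2)] If $d>1$ and $\tr\big((I-\eta^*\eta)^p\big)<\infty$, where $0<p<\infty$, then
\[
\lim_{n\to\infty}\frac{\tr\big((Q_nKK^*Q_n)^p\big)}{d_n}=e(\eta)+(d-1)\tr\big(([B]-B)^p\big).
\]
In particular, when the curvature is finite,
\[
\kappa(\eta)=e(\eta)+(d-1)\tr([B]-B).
\]
\item[(3)] The equality $\kappa(\eta)=e(\eta)$ holds for all pure points of finite curvature if and only if $d\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{blocks}), $\tr D_n=\sum_{j\le n}d^j\tr(\Delta_*B_j\Delta_*)$, which gives the second assertion of (1). For the necessity in (3), let $d>1$ and use the weighted shift in the proof of Theorem \ref{macaev}, with $0<w_1<1$ and all other weights equal to $1$. It has $e(\eta)=\gamma$ and $\kappa(\eta)=\gamma+(d-1)(1-w_1^2)\gamma$. Everything else follows from Theorems \ref{main}, \ref{macaev} and \ref{small}.
\end{proof}

\begin{remark}
When $\kappa(\eta)<\infty$, a telescoping sum gives
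\[
\tr(\Delta_*B_n\Delta_*)=\sum_{k=0}^nd^{-k}\tr\big(P_k(Y-\Phi(Y))P_k\big).
\]
So the second formula in (1) is the formula of \cite{MS09} for the trace of the curvature operator, and the last assertion of Theorem \ref{main} is its extension to distributions. Part (3) should be compared with Parrott's index formula for one pure contraction \cite{Pa00}, and with Fang's work on curvature and Hilbert polynomials in the commutative theory \cite{F03}.
\end{remark}

The Euler characteristic of Popescu \cite{P01} and Kribs \cite{K01} is $\chi(\eta)=\lim\rank(D_n)/d_n$, the limit of the total masses of the $\mu_n$. It corresponds to the endpoint $p=0$ in (2), and there an additional hypothesis is needed.

\begin{proposition}\label{euler}
Let $d>1$, and suppose that $\Delta_*$ and $\Delta$ have finite rank. Then
\[
\sup_{0\le\varepsilon<1}\big|\mu_n((\varepsilon,1])-\mu_\eta((\varepsilon,1])\big|=O(d^{-n}).
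\]
In particular, $\chi(\eta)=\mu_\eta((0,1])=e(\eta)+(d-1)\rank(B-B^2)$.
\end{proposition}

\begin{proof}
By (\ref{curvop}), $Y-\Phi(Y)$ has finite rank. Since
\[
X_{n+1}-X_n=P_{\le0}\,\alpha^{-n-1}(Y-\Phi(Y))\,P_{\le0},
\]
we get $\rank(X-X_n)=O(d^{-n})$. A perturbation of rank $r$ changes $\lambda_{X_n}((\varepsilon,1])$ by at most $r$. It remains to note that the ranks of the $X_n$ are bounded and that $d^n/d_n=1-1/d+O(d^{-n})$.
\end{proof}

\begin{remark}
Kribs \cite[Section 3]{K01} asks whether $\kappa$ and $\chi$ vanish together. They do under the hypotheses of Proposition \ref{euler}, since each vanishes exactly when $\mu_\eta=0$. In general they do not, so the hypothesis on $\Delta$ cannot be dropped.

Let $M=\mathbb C$ and $E=\mathbb C^d$, $d\ge2$. Cutting each word at the letters other than $1$ gives
\[
\F=\bigoplus_{m\ge0}(H^2\otimes\mathbb C^{d-1})^{\otimes m}\otimes H^2.
\]
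Let $N=H^2\ominus uH^2$, where $u$ is a nonconstant singular inner function. Let $H$ be the subspace obtained by replacing every $H^2$ by $N$. It is invariant under the adjoints of the creation operators, and their restrictions form a pure point with $D_n=P_HQ_n|_H$, where $Q_n$ now acts on $\F$. The projection $P_N$ is injective on polynomials, so $P_H$ is injective on the range of $Q_n$. Thus $\rank D_n=d_n$ and $\chi=1$.

Now put $k(x)=\sum_j\|P_Nz^j\|^2x^j$, so that $k(x)<1/(1-x)$ for $0<x<1$. The series
\[
\sum_n\tr(P_HP_n)x^n=\sum_m\big((d-1)x\big)^mk(x)^{m+1}
\]
therefore converges at $x=1/d$. Hence $\tr D_n=o(d^n)$ and $\kappa=0$.
\end{remark}

\section{The Range of the Curvature Measure}

For $d\le1$, Theorem \ref{small} shows that a pure point of finite curvature has its measure concentrated at $1$. Our last objective is to show that for $d>1$ there is only one restriction, whatever $M$ and $E$ may be. We assume $d>1$ from now on. An operator on $E^{\otimes l}\otimes W$ will also act on $E^{\otimes n}\otimes W$, $n\ge l$, by tensoring on the left with the identity.

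\begin{lemma}\label{flex}
Let $W$ be a module with $0<\dim W<\infty$. There are $c>0$ and integers $0<L_0<L_1<\cdots$ with the following property. Given probability measures $\nu_k$ on compact intervals $J_k$, $k\in\mathbb Z$, there exist
\begin{enumerate}
\item[(a)] submodules $W_n\subseteq E^{\otimes n}\otimes W$ with $W_{n+1}\subseteq E\otimes W_n$ and $d^{-n}\dim W_n\to c$, and
\item[(b)] self-adjoint operators $y_k\in\End(E^{\otimes L_{|k|}}\otimes W)$ with spectrum in $J_k$,
\end{enumerate}
such that for each $k$ the spectral measure of the compression of $y_k$ to $W_n$, taken with respect to the normalized trace, converges weakly to $\nu_k$.
\end{lemma}

\begin{proof}
If $M$ is of type II, then $\End(W)$ is a $\mathrm{II}_1$ factor, and it contains an operator with spectral measure $\nu_k$. Take $W_n=E^{\otimes n}\otimes W$ and $L_k=k+1$.

If $M$ is of type I, we pass to multiplicity spaces, which only rescales the trace. So we may assume that $M=\mathbb C$ and $E=\mathbb C^d$. The factor $W$ then plays no role, and we take $W=\mathbb C$. We use the theorem of Fan and Pall \cite{FP57}: a Hermitian matrix with eigenvalues $\beta_0\ge\cdots\ge\beta_{N+l}$ has a compression with eigenvalues $\beta'_0\ge\cdots\ge\beta'_N$ whenever $\beta_i\ge\beta'_i\ge\beta_{i+l}$ for $0\le i\le N$.

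First consider one measure $\nu$ on $J$. It is the image of Lebesgue measure under a nonincreasing function $\psi:[0,1]\to J$. Fix $r\ge1$ and put $N_n=(d^r-1)d^{n-r}$ for $n\ge r$. Let $V_n=(\mathbb C^d)^{\otimes n}$ for $n\le r$, and let $y$ be a self-adjoint operator on $V_r$ with eigenvalues $\psi(i/N_r)$, $0\le i\le N_r$.

Suppose that the compression of $y$ to $V_n$ has eigenvalues $\psi(i/N_n)$, $0\le i\le N_n$. Its compression to $\mathbb C^d\otimes V_n$ then has eigenvalues
\[
\beta_i=\psi\big(d\lfloor i/d\rfloor/N_{n+1}\big),\qquad0\le i\le N_{n+1}+d-1,
\]
and $\beta_i\ge\psi(i/N_{n+1})\ge\beta_{i+d-1}$ for $i\le N_{n+1}$. So there is a subspace $V_{n+1}\subseteq\mathbb C^d\otimes V_n$ on which the compression has eigenvalues $\psi(i/N_{n+1})$, $0\le i\le N_{n+1}$. The normalized spectral measures converge to $\nu$, because $f\circ\psi$ is Riemann integrable for continuous $f$. Also $d^{-n}\dim V_n$ decreases to $1-d^{-r}$.

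Now number the tensor positions $1,2,\dots$ from the right, and partition them into infinite sets $S_k$, $k\in\mathbb Z$. Choose $L_0<L_1<\cdots$ so that the first $|k|+1$ elements of $S_k$ are at most $L_{|k|}$. On the positions $S_k$, carry out the construction above for $\nu_k$ with $r=|k|+1$, obtaining $y_k$ and $V^k_n$. Put
\[
W_n=\bigotimes_kV^k_{|S_k\cap[1,n]|}.
\]
The compression of $y_k$ to $W_n$ acts on the $k$th factor alone, and $d^{-n}\dim W_n$ decreases to $c=\prod_k(1-d^{-|k|-1})>0$.
\end{proof}

\begin{theorem}\label{inverse}
Let $d>1$. Every Radon measure $\mu$ on $(0,1]$ is the curvature measure of a point $\eta$, for a suitable $\sigma$. The point can be chosen pure if and only if $\mu=0$ or $1\in\operatorname{supp}\mu$. In either statement, one can also require $\Delta_*$ to have finite rank if and only if $\mu$ is finite.
\end{theorem}

\begin{proof}
If $\eta$ is pure, then $Y_\infty$ is a projection. Since $\alpha^n(X)=P_{\le n}Y_\infty P_{\le n}$ tends strongly to $Y_\infty$, we have $\|X\|=\|Y_\infty\|\in\{0,1\}$. By (\ref{formula}), either $\mu_\eta=0$ or $1\in\operatorname{supp}\mu_\eta$. Also $\mu_n((0,1])\le\rank\Delta_*$ for every point. This proves the necessity of both conditions.

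Fix a module $G$ with $0<\dim G<\infty$. The point $0$ on $G$ has curvature measure $0$, so we may assume that $\mu\ne0$. Since $M$ is a factor and $d>1$, we can write $E\otimes G\cong G\oplus W$ with $0<\dim W<\infty$. Take $c$ and $L_k$ from Lemma \ref{flex}.

\emph{Cutting the measure.} For $k\in\mathbb Z$ put
\[
\ell_k=L_{|k|+1},\qquad m_k=\begin{cases}k,&k\ge1,\\-\ell_k,&k\le0,\end{cases}\qquad u_k=cd^{-m_k}.
\]
The $m_k$ are strictly increasing. Let $\psi(t)=\inf\{\varepsilon\ge0:\mu((\varepsilon,1])\le t\}$. This function decreases from $\omega=\max\operatorname{supp}\mu$ to $0$ on $(0,\infty)$. Let $J_k=[\psi(u_k),\psi(u_{k+1})]$, and let $\nu_k$ be the image under $\psi$ of normalized Lebesgue measure on $[u_{k+1},u_k]$. Then
\begin{equation}\label{cut}
\int f\,d\mu=\sum_{k\in\mathbb Z}(u_k-u_{k+1})\int f\,d\nu_k,\qquad f\in C_c(0,1].
\end{equation}
Take $W_n$ and $y_k$ from Lemma \ref{flex}. We have $y_{k-1}\le\psi(u_k)I\le y_k$, so $a_k=(y_k-y_{k-1})^{1/2}$ is defined on $E^{\otimes n}\otimes W$ for $n\ge\ell_k$. In norm, $y_k\to0$ as $k\to-\infty$ and $y_k\to\omega I$ as $k\to\infty$. Put $a_\infty=(1-\omega)^{1/2}$ and $\ell_\infty=\ell_0$. If $\omega=1$, everything with the index $\infty$ is omitted in what follows.

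\emph{An ambient module.} For $k\le0$, let $U_k=\F\otimes(E^{\otimes\ell_k}\otimes W)$. Inside $\F\otimes G$, put $G_0=G$ and successively write $E\otimes G_{k-1}=G_k\oplus W^k$, with $G_k\cong G$ and $W^k\cong W$. Then
\[
\F\otimes G=\bigoplus_{k\ge0}G_k\oplus\bigoplus_{k\ge1}U_k,\qquad U_k=\F\otimes W^k.
\]
Finally, let $U_\infty=G\oplus(\F\otimes W)$. The identification $G\oplus W\cong E\otimes G$ gives a unitary map $U_\infty\to E\otimes U_\infty$. On
\[
\mathcal H=\bigoplus_{k\le0}U_k\ \oplus\ (\F\otimes G)\ \oplus\ U_\infty
\]
define a point $\zeta$ to be this unitary on $U_\infty$ and the unweighted backward shift on the other summands, which are Fock spaces. Then $\Pi_N=I-\zeta^{(N+1)*}\zeta^{(N+1)}$ is the projection onto the degrees at most $N$ in those Fock spaces.

Let $v_{k,n}:E^{\otimes n}\otimes W\to U_k$ be the natural isometry. It is defined for $n\ge\ell_k$ if $k\le0$, and for all $n\ge0$ if $1\le k\le\infty$. The ranges are mutually orthogonal, and for finite $k$ the range of $v_{k,n}$ has degree $n+m_k$. Also $\zeta v_{k,n}=I_E\otimes v_{k,n-1}$ whenever both sides are defined.

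\emph{The point.} For $n\ge\ell_0$ put
\[
\phi_n=\sum_{k:\ \ell_k\le n}v_{k,n}a_k\big|_{W_n},
\]
where $k$ runs over $\mathbb Z\cup\{\infty\}$. Let $H'$ be the sum of the $G_k$, the copy of $G$ in $U_\infty$, and the ranges of the $v_{k,n}$ with $1\le k\le\infty$ and $n<\ell_k$. Put
\[
H=H'\oplus\bigoplus_{n\ge\ell_0}\overline{\phi_nW_n}.
\]
By construction $\zeta H'\subseteq E\otimes H'$. Let $x\in W_n\subseteq E\otimes W_{n-1}$. In $\zeta\phi_nx$, the terms with $\ell_k<n$, if there are any, add up to $(I_E\otimes\phi_{n-1})x$. A term with $\ell_k=n$ vanishes if $k\le0$, and otherwise it lies in $E\otimes H'$. Hence $\zeta H\subseteq E\otimes H$, and $\eta=\zeta|_H$ is a point with
\[
D_N=P_H\Pi_N|_H.
\]
If $\omega=1$, then $\Pi_N\uparrow I$, so $\eta$ is pure. If $\mu$ is finite, then $a_k=0$ for all sufficiently negative $k$. In that case $\Pi_0H$ lies in a module of finite dimension, so $D_0=\Delta_*^2$ has finite rank.

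\emph{Its curvature measure.} The displayed summands of $H$ lie in mutually orthogonal subspaces that reduce $\Pi_N$. Hence they reduce $D_N$. The part of $H'\cap(\F\otimes G)$ in degree $j$ has dimension
\[
\dim G+d^j\dim W\sum_{k\ge1,\ k\le j<k+\ell_k}d^{-k}=o(d^j),
\]
by dominated convergence. So $D_N|_{H'}$ has rank $o(d^N)$ and does not contribute to the limit.

Let $D_{N,n}$ be the restriction of $D_N$ to $\overline{\phi_nW_n}$, and let $l=l(n)$ be the largest integer $l\ge0$ with $\ell_l\le n$. Then $\phi_n^*\phi_n$ is the compression of $(1-\omega)I+y_l-y_{-l-1}$ to $W_n$, so $\|\phi_n^*\phi_n-I\|\to0$. For large $n$, therefore, $D_{N,n}$ is unitarily equivalent to
\[
|\phi_n|^{-1}\phi_n^*\Pi_N\phi_n|\phi_n|^{-1}.
\]
Write $j=N-n$, and choose $k$ with $m_k\le j<m_{k+1}$. Then $\phi_n^*\Pi_N\phi_n$ is the compression of $\sum_{i\le k,\ |i|\le l}a_i^2$. This sum has norm at most $\psi(u_{k+1})$, and it equals $y_k-y_{-l-1}$ once $l\ge|k|$.

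Fix $0\le f\in C_c(0,1]$. For each fixed $j$, Lemma \ref{flex} now gives
\[
\lim_{N\to\infty}\frac{\tr f(D_{N,N-j})}{d_N}=\Big(1-\frac1d\Big)cd^{-j}\int f\,d\nu_k.
\]
The quotient on the left is at most $\|f\|_\infty d^{-j}\dim W$. If $N$ is large and $j\le0$, then $\phi_n^*\phi_n\ge\frac12I$, so $\|D_{N,N-j}\|\le2\psi(u_{k+1})$. Thus the quotient vanishes for all $j$ below a bound that is independent of $N$. We may therefore sum over $j$ by dominated convergence. Since
\[
\Big(1-\frac1d\Big)c\sum_{m_k\le j<m_{k+1}}d^{-j}=u_k-u_{k+1},
\]
formula (\ref{cut}) gives $\tr f(D_N)/d_N\to\int f\,d\mu$. Hence $\mu_\eta=\mu$.
\end{proof}

\end{document}
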